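\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CO}{\operatorname{CO}}

\begin{document}

\title{Clopen filters and far points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every countable regular space $X$ without isolated points has a far point, that is, a point of $\beta X\setminus X$ which lies in the closure of no closed discrete subset of $X$. This settles the countable case of a question of van Douwen. More generally, a non-compact normal space without isolated points has an $\omega$-far point whenever its cardinality or its $\pi$-weight is less than $\aleph_\omega$. If $\mathfrak c<\aleph_\omega$, then no restriction on the size of the space is needed. As a consequence, every countable regular nodec space without isolated points has a remote point.
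\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Undefined notions can be found in \cite{Eng} and \cite{Jec}. Spaces are nonempty and Tychonoff, and finite sets count as countable. A space is {\em crowded} if it has no isolated points. The $\pi$-weight of a space $X$ is denoted by $\pi w(X)$. The character and the $\pi$-character of a point $x\in X$ are denoted by $\chi(x)$ and $\pi\chi(x,X)$.

We write $\D(X)$ for the family of all countable closed discrete subsets of $X$. An {\em expansion} of $D\in\D(X)$ is a discrete family $(V_d)_{d\in D}$ of open sets such that $d\in V_d$ for all $d\in D$. If $X$ is normal, then every member of $\D(X)$ has an expansion. A family of sets {\em avoids} $D$ if one of its members is disjoint from $D$.

A point $p\in\beta X\setminus X$ is called
\begin{itemize}
\item {\em remote} if $p\notin\cl_{\beta X}D$ for each nowhere dense set $D\subseteq X$;
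\item {\em far} if $p\notin\cl_{\beta X}D$ for each closed discrete set $D\subseteq X$;
\item {\em $\w$-far} if $p\notin\cl_{\beta X}D$ for each $D\in\D(X)$.
\end{itemize}
Remote points of a crowded space are far, and for Lindel\"of spaces the last two notions coincide.

Van Douwen~\cite{vD1} introduced $\w$-far points in order to exhibit points which witness the non-homogeneity of \v{C}ech-Stone remainders. He found them in normal non-Lindel\"of spaces and in non-compact crowded metrizable spaces. His work led to the following question.

\begin{question}[van Douwen, see \cite{vD1,DvM}]\label{q1}
Does every non-pseudocompact crowded space have an $\w$-far point? In particular, does every non-compact crowded Lindel\"of space have one?
\end{question}

A non-pseudocompact space has even a remote point if its $\pi$-weight is countable~\cite{CS,vD2}, or if it is ccc and has $\pi$-weight $\w_1$~\cite{Dow1}. However, there are non-compact $\sigma$-compact spaces without remote points~\cite{vDvM}, and consistently there is a separable non-pseudocompact space without them~\cite{Dow2}. Van Mill~\cite{vM} answered Question~\ref{q1} affirmatively under Martin's Axiom. In ZFC the following is known for large spaces.

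\begin{theorem}[van Mill~\cite{vM}]\label{vM}
Let $X$ be a non-pseudocompact space in which every nonempty open set has weight $>\mathfrak c$. Then some point $p\in\beta X\setminus X$ is in the closure of no countable subset of $\beta X\setminus\{p\}$.
\end{theorem}

\begin{theorem}[Dow and van Mill~\cite{DvM}]
A non-compact normal space in which every nonempty open set has cardinality $>\mathfrak c$ has an $\w$-far point.
\end{theorem}

So the difficulty lies with small spaces. Dow and Hern\'andez-Guti\'errez~\cite{DH} studied the countable ones. They obtained far points under additional assumptions, for instance when the character and the $\pi$-character agree at every point. This left the following case of Question~\ref{q1} open.

\begin{question}[see \cite{DH}]\label{q2}
Does every countable crowded space have a far point?
\end{question}

Our $\w$-far points will be produced by the next standard lemma.

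\begin{lemma}\label{basic}
A normal space $X$ has an $\w$-far point in each of the following cases:
\begin{enumerate}
\item some centered family $\F$ of closed subsets of $X$ avoids every $D\in\D(X)$;
\item some closed subspace $Y$ of $X$ has an $\w$-far point.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint closed subsets of $X$ have disjoint closures in $\beta X$. Hence in case (1) a point $p\in\bigcap_{F\in\F}\cl_{\beta X}F$ is in the closure of no $D\in\D(X)$. Since singletons belong to $\D(X)$, we have $p\notin X$.

In case (2) identify $\beta Y$ with $\cl_{\beta X}Y$, and let $p$ be an $\w$-far point of $Y$. If $D\in\D(X)$, then $p\notin\cl_{\beta X}(D\cap Y)$. Also $p\notin\cl_{\beta X}(D\setminus Y)$, because $D\setminus Y$ is closed and disjoint from $Y$.
\end{proof}

The plan of the paper is the following. In Section~\ref{2} we show that a non-compact crowded normal space $X$ has an $\w$-far point if $\pi w(X)<\aleph_\w$ or $\mathfrak c<\aleph_\w$ (Theorem~\ref{pi}). That argument stops at singular cardinals. Section~\ref{3} contains the main construction, a recursion on filters of clopen sets which passes through singular cardinals with no assumption on cardinal arithmetic. In Section~\ref{4} we combine the two methods to find, in ZFC, an $\w$-far point in every non-compact crowded normal space of cardinality $<\aleph_\w$ (Theorem~\ref{main}). In particular, Question~\ref{q2} has an affirmative answer. We do not settle Question~\ref{q1} in full: it stays open for non-normal spaces and, when $\mathfrak c>\aleph_\w$, for normal spaces of cardinality $\geq\aleph_\w$.

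\section{Crowded subspaces of minimal $\pi$-weight}\label{2}

For a crowded space $X$ put
$$\lambda(X)=\min\{\pi w(Y): Y\hbox{ is a crowded subspace of }X\}.$$
No point of a crowded space has a finite local $\pi$-base, so $\lambda(X)$ is infinite.

\begin{lemma}\label{closing}
Let $X$ be a crowded space and $\kappa$ be an uncountable regular cardinal. If the set $S=\{x\in X:\pi\chi(x,X)<\kappa\}$ is dense in $X$, then $\lambda(X)<\kappa$.
\end{lemma}

\begin{proof}
For each $x\in S$ fix a local $\pi$-base $\PP_x$ at $x$ of cardinality $<\kappa$. Every nonempty open set has infinite intersection with $S$. Closing off in $\w$ steps, we find a nonempty set $T\subseteq S$ such that $|T|<\kappa$ and each member of $\PP=\bigcup_{x\in T}\PP_x$ contains at least two points of $T$. Every neighborhood of a point of $T$ contains a member of $\PP$. Hence $T$ is crowded, and $\{P\cap T:P\in\PP\}$ is a $\pi$-base of $T$ of cardinality $<\kappa$.
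\end{proof}

\begin{lemma}\label{homog}
Let $X$ be a crowded space such that the cardinal $\lambda=\lambda(X)$ is regular. Then $X$ has a closed crowded subspace $Y$ such that $\pi\chi(y,Y)=\pi w(Y)=\lambda$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of a crowded subspace of $\pi$-weight $\lambda$. Then $H$ is crowded and, by the regularity of $X$, $\pi w(H)=\lambda$. If $\lambda=\w$, then put $Y=H$.

Assume that $\lambda>\w$. Lemma~\ref{closing}, applied to open subspaces of $H$, shows that $S=\{y\in H:\pi\chi(y,H)<\lambda\}$ is nowhere dense in $H$. Choose a nonempty open subset $G$ of $H$ whose closure $Y$ is disjoint from $S$. If $\PP$ is a local $\pi$-base at $y$ in $Y$, then $\{P\cap G:P\in\PP\}$ is a local $\pi$-base at $y$ in $H$. Thus $\lambda\leq\pi\chi(y,Y)\leq\pi w(Y)\leq\lambda$ for every $y\in Y$.
\end{proof}

The next lemma follows the construction of linked families due to van Douwen~\cite{vD1,vD2} and to Chae and Smith~\cite{CS}. The equality of $\pi$-character and $\pi$-weight was used to avoid countable discrete sets by Balcar and Simon~\cite{BS}, in extremally disconnected compact spaces. For countable spaces, linked families are also the method of~\cite{DH}.

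\begin{lemma}\label{linked}
Let $\lambda$ be an infinite regular cardinal, $n\geq 1$, and $Y$ be a space such that $\pi\chi(y,Y)=\pi w(Y)=\lambda$ for all $y\in Y$. Then there are closed sets $F_D\subseteq Y\setminus D$, $D\in\D(Y)$, any $n$ of which have a common point.
\end{lemma}

\begin{proof}
Fix a $\pi$-base $\{W_\alpha:\alpha<\lambda\}$ of $Y$. First we check that for any $D\in\D(Y)$ and $\alpha<\lambda$ there are an open set $O\supseteq D$ and an ordinal $\alpha'<\lambda$ such that
\begin{equation}\label{eq}
\hbox{each }W_\beta\hbox{ with }\beta\leq\alpha\hbox{ contains some }W_\gamma\hbox{ with }\gamma\leq\alpha'\hbox{ and }W_\gamma\cap O=\emptyset.
\end{equation}
Since $Y$ is regular and $D$ is countable, the points $d\in D$ have pairwise disjoint open neighborhoods $V_d$. The nonempty sets of the form $W_\beta\cap V_d$, $\beta\leq\alpha$, are too few to form a local $\pi$-base at $d$. So $d$ has an open neighborhood $O_d\subseteq V_d$ whose closure contains none of them. Put $O=\bigcup_{d\in D}O_d$ and let $\beta\leq\alpha$. If $W_\beta$ meets no $V_d$, then it is disjoint from $O$. If $W_\beta$ meets $V_d$, then $(W_\beta\cap V_d)\setminus\overline{O_d}$ is a nonempty open set disjoint from $O$. In both cases $W_\beta\setminus O$ contains some $W_\gamma$. The regularity of $\lambda$ provides a bound $\alpha'$ for these indices $\gamma$.

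Given $D\in\D(Y)$, put $\alpha_0^D=0$. For $1\leq k\leq n$ choose an open set $O_k^D\supseteq D$ and $\alpha_k^D<\lambda$ such that (\ref{eq}) holds for $\alpha=\alpha_{k-1}^D$, $O=O_k^D$ and $\alpha'=\alpha_k^D$. Let $F_D=Y\setminus\bigcap_{k=1}^nO_k^D$.

Consider $m\leq n$ members of $\D(Y)$. List them as $D_1,\ldots,D_m$, taking as $D_k$ a set $D$ with the least value of $\alpha_k^D$ among those not listed before. Then $\alpha_k^{D_k}\leq\alpha_k^{D_{k+1}}$ for $1\leq k<m$. Therefore, starting with $\gamma_0=0$, we can use (\ref{eq}) to choose ordinals $\gamma_k\leq\alpha_k^{D_k}$ such that
$$W_{\gamma_k}\subseteq W_{\gamma_{k-1}}\setminus O_k^{D_k}\subseteq F_{D_k},\qquad 1\leq k\leq m.$$
The nonempty set $W_{\gamma_m}$ is contained in every $F_{D_k}$.
\end{proof}

\begin{proposition}\label{regular}
Suppose that a normal space $X$ contains a discrete family $(H_n)_{n\geq1}$ of closed crowded subspaces such that all the cardinals $\lambda(H_n)$ are regular. Then $X$ has an $\w$-far point.
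\end{proposition}

\begin{proof}
Let $Y_n\subseteq H_n$ be given by Lemma~\ref{homog}, and let $F^n_E$, $E\in\D(Y_n)$, be given by Lemma~\ref{linked} for $Y_n$ and $n$. For $D\in\D(X)$ the set $F_D=\bigcup_{n\geq1}F^n_{D\cap Y_n}$ is closed and disjoint from $D$. Any $n$ of the sets $F_D$ have a common point in $Y_n$, so Lemma~\ref{basic} applies.
\end{proof}

\begin{theorem}\label{pi}
Let $X$ be a non-compact crowded normal space. If $\pi w(X)<\aleph_\w$ or $\mathfrak c<\aleph_\w$, then $X$ has an $\w$-far point.
\end{theorem}

\begin{proof}
If $X$ is countably compact, then $\D(X)$ consists of finite sets and every point of $\beta X\setminus X$ is $\w$-far. Otherwise, an expansion of an infinite member of $\D(X)$ gives a discrete family $(H_n)_{n\geq1}$ of nonempty regular closed sets. These sets are crowded and $\lambda(H_n)\leq\pi w(X)$. If $\lambda(H_n)<\aleph_\w$ for infinitely many $n$, then we apply Proposition~\ref{regular}.

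In the remaining case $\pi w(X)\geq\aleph_\w$, and so $\mathfrak c<\aleph_\w$. Let $H$ be the union of all $H_n$ with $\lambda(H_n)\geq\aleph_\w$. The closed subspace $H$ is an infinite topological sum, so it is not pseudocompact. Each of its nonempty open subsets has weight $\geq\aleph_\w>\mathfrak c$. By Theorem~\ref{vM}, $H$ has an $\w$-far point. By Lemma~\ref{basic}, so does $X$.
\end{proof}

\section{Clopen filters on spaces of large character}\label{3}

Throughout this section $X$ is a zero-dimensional normal space and $\theta$ is an infinite cardinal such that
\begin{itemize}
\item[(a)] there is a family of at most $\theta$ countable subsets of $X$ such that each countable subset of $X$ is contained in one of them;
\item[(b)] $\chi(x)>\theta$ for every $x\in X$.
\end{itemize}
In particular, $X$ is infinite and $|X|\leq\theta$. A {\em filter} means a proper filter of the Boolean algebra $\CO(X)$ of clopen subsets of $X$. Our goal is a filter which avoids every $D\in\D(X)$.

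Let $\A$ be a subalgebra of $\CO(X)$. A clopen set is {\em $\A$-open} if it is a union of members of $\A$. An {\em $\A$-filter} is a filter with a base of $\A$-open sets. Such a filter may need many generators, but near any of its points a generator can be replaced by a member of $\A$.

Let $\Lambda$ consist of $0$ and of all limit ordinals below $\theta$. By (a), there is a sequence $(x_\xi)_{\xi<\theta}$ in $X$ such that for each $\gamma\in\Lambda$ the points $x_{\gamma+k}$, $k\in\w$, are distinct, and each countable subset of $X$ is contained in one of the sets
$$C_\gamma=\{x_{\gamma+k}:k\in\w\},\qquad\gamma\in\Lambda.$$
If $\theta=\w$, then this is just an enumeration of $X$. For $\gamma\in\Lambda$ and $k\in\w$ fix a clopen neighborhood $U_{\gamma+k}$ of $x_{\gamma+k}$ which contains no $x_{\gamma+i}$ with $i<k$.

For each $x\in X$ fix a clopen base $\{B(x,\beta):\beta<\chi(x)\}$ at $x$. Let $\mu$ be the weight of $X$. For an ordinal $\alpha\leq\mu$ put
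$$Z_\alpha=\{x\in X:\chi(x)\leq\alpha\}.$$
Then $Z_0=\emptyset$, $Z_\mu=X$ and $Z_{\alpha+1}=Z_\alpha$ for all $\alpha<\mu$.

\begin{construction}
By recursion on $\alpha\leq\mu$, simultaneously for all finite sets $s\subseteq\CO(X)$, we define algebras $\A_\alpha(s)$ and clopen sets $N_\xi(\alpha,s)$, $\xi<\theta$. Let $\A_\alpha(s)$ be the smallest subalgebra $\A$ of $\CO(X)$ such that
\begin{itemize}
\item $s\subseteq\A$, and $U_\xi\in\A$ for all $\xi<\theta$;
\item $B(x,\beta)\in\A$ for all $x\in X$ and $\beta<\min\{\alpha,\chi(x)\}$;
\item $N_\xi(\beta,t)\in\A$ for all $\xi<\theta$, $\beta<\alpha$ and finite $t\subseteq\A$.
\end{itemize}
Note that $|\A_\alpha(s)|\leq|\alpha|+\theta$. Next we proceed by recursion on $\xi\leq\theta$. Let $\C_\xi(\alpha,s)$ be the algebra generated by $\A_\alpha(s)\cup\{N_\eta(\alpha,s):\eta<\xi\}$. For $\xi<\theta$ put $N_\xi(\alpha,s)=X$ if $x_\xi\in Z_\alpha$. If $x_\xi\notin Z_\alpha$, then (b) gives $\chi(x_\xi)>|\alpha|+\theta\geq|\C_\xi(\alpha,s)|$. In this case we choose a clopen neighborhood $N_\xi(\alpha,s)$ of $x_\xi$ such that
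\begin{equation}\label{new}
A\not\subseteq N_\xi(\alpha,s)\quad\hbox{whenever}\quad x_\xi\in A\in\C_\xi(\alpha,s).
\end{equation}
\end{construction}

The following properties are immediate from the construction:
\begin{itemize}
\item[(A1)] $\A_\alpha(s)$ is monotone in $\alpha$ and in $s$, and $\A_\delta(s)=\bigcup_{\alpha<\delta}\A_\alpha(s)$ for limit $\delta$;
\item[(A2)] if $V\in\A_\alpha(s)$, then $\A_\alpha(s\cup\{V\})=\A_\alpha(s)$;
\item[(A3)] $\A_\alpha(s)$ contains a base at each point of $Z_\alpha$, so every $D\in\D(X)$ contained in $Z_\alpha$ has an expansion by members of $\A_\alpha(s)$;
\item[(A4)] $\C_\theta(\alpha,s)\subseteq\A_{\alpha+1}(s)$ for $\alpha<\mu$.
\end{itemize}

\begin{definition}
A filter $\F$ is called
\begin{itemize}
\item {\em $(\alpha,s)$-good} if it is an $\A_\alpha(s)$-filter and avoids every $D\in\D(X)$ contained in $Z_\alpha$;
\item {\em $(\alpha,s)$-saturated} if it avoids every $D\in\D(X)$ which has an expansion by members of $\A_\alpha(s)$.
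\end{itemize}
\end{definition}

Both notions depend on $s$ only through the algebra $\A_\alpha(s)$. Every filter which contains an $(\alpha,s)$-saturated filter is $(\alpha,s)$-saturated.

\begin{lemma}\label{step}
Let $\alpha<\mu$. Every $(\alpha,s)$-good filter $\F$ is contained in a filter which is $(\alpha+1,s)$-good and $(\alpha,s)$-saturated.
\end{lemma}

\begin{proof}
We write $\C_\xi$ and $N_\xi$ for $\C_\xi(\alpha,s)$ and $N_\xi(\alpha,s)$. We construct an increasing sequence of filters $\G_\gamma$, $\gamma\in\Lambda\cup\{\theta\}$, such that $\G_\gamma$ is a $\C_\gamma$-filter, and for $\gamma\in\Lambda$ the filter $\G_{\gamma+\w}$ avoids each $D\in\D(X)$ which is contained in $C_\gamma\setminus Z_\alpha$ and has an expansion by members of $\A_\alpha(s)$. Put $\G_0=\F$ and take unions at limit points of $\Lambda$.

Suppose that $\G_\gamma$ is defined for some $\gamma\in\Lambda$. Call a clopen set $F$ {\em thick} if it is $\C_{\gamma+\w}$-open and for each $k\in\w$ with $x_{\gamma+k}\in F$ there is $A\in\C_{\gamma+k}$ such that $x_{\gamma+k}\in A\subseteq F$. All $\C_\gamma$-open sets are thick, and the intersection of two thick sets is thick. By Zorn's Lemma, we can take $\G_{\gamma+\w}$ to be maximal among the filters which contain $\G_\gamma$ and have a base of thick sets.

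Let $D=\{x_{\gamma+i}:i\in I\}\in\D(X)$, where $I\subseteq\w$, be disjoint from $Z_\alpha$ and have an expansion $(V_i)_{i\in I}$ by members of $\A_\alpha(s)$. Put
$$G_i=(V_i\cap U_{\gamma+i})\setminus N_{\gamma+i}\in\C_{\gamma+i+1}\qquad\hbox{and}\qquad G=\bigcup_{i\in I}G_i.$$
As the family $(V_i)_{i\in I}$ is discrete, $G$ is clopen and disjoint from $D$. If $x_{\gamma+k}\in G_i$, then $k\geq i$ by the choice of $U_{\gamma+i}$, and $k\neq i$ because $x_{\gamma+i}\in N_{\gamma+i}$. So in this case $G_i\in\C_{\gamma+k}$. It follows that $G$ is thick.

Assume that $\G_{\gamma+\w}$ does not avoid $D$, and let $F\in\G_{\gamma+\w}$ be thick. Then there are $i\in I$ and $A\in\C_{\gamma+i}$ such that $x_{\gamma+i}\in A\subseteq F$. By (\ref{new}), the set $A\cap V_i\cap U_{\gamma+i}$ is not contained in $N_{\gamma+i}$. Thus $F\cap G\neq\emptyset$. Now the maximality of $\G_{\gamma+\w}$ implies that $G\in\G_{\gamma+\w}$, which contradicts the assumption. This completes the construction.

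By (A4) and the equality $Z_{\alpha+1}=Z_\alpha$, the filter $\G_\theta$ is $(\alpha+1,s)$-good. Let $D\in\D(X)$ have an expansion by members of $\A_\alpha(s)$, and find $\gamma\in\Lambda$ with $D\subseteq C_\gamma$. Then $\F$ avoids $D\cap Z_\alpha$ and $\G_{\gamma+\w}$ avoids $D\setminus Z_\alpha$. Hence $\G_\theta$ avoids $D$.
\end{proof}

An increasing sequence of filters $(\F_\beta)_{\alpha\leq\beta<\delta}$ is called an {\em $s$-chain} if each $\F_\beta$ is $(\beta,s)$-good, and $\F_{\beta+1}$ is $(\beta,s)$-saturated whenever $\alpha\leq\beta$ and $\beta+1<\delta$.

If $\delta$ has countable cofinality, then an expansion by members of $\A_\delta(s)$ need not lie in any earlier algebra, so it is not enough to take the union of the chain. The next lemma overcomes this by applying the induction hypothesis separately in each member of the expansion. The resulting filters are then combined by a sum in the sense of Frol\'ik~\cite{Fro}.

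\begin{lemma}\label{limit}
Let $\alpha<\delta\leq\mu$, where $\delta$ is a limit ordinal, and let $s\subseteq\CO(X)$ be finite. Then the union of any $s$-chain $(\F_\beta)_{\alpha\leq\beta<\delta}$ is contained in a $(\delta,s)$-good filter.
\end{lemma}

\begin{proof}
We argue by induction on $\delta$, for all $\alpha$ and $s$ at once. The induction hypothesis and Lemma~\ref{step} allow us to continue chains at every stage below $\delta$. This gives the following statement.
\begin{itemize}
\item[$(*)$] If $t\subseteq\CO(X)$ is finite and $\rho\leq\sigma<\tau<\delta$, then every $(\rho,t)$-good filter is contained in a filter which is $(\tau,t)$-good and $(\sigma,t)$-saturated.
\end{itemize}

Assume first that $\delta$ has uncountable cofinality. The union of the chain is an $\A_\delta(s)$-filter. By (A3) and (A1), each $D\in\D(X)$ contained in $Z_\delta$ has an expansion by members of $\A_\beta(s)$ for some $\beta$ with $\alpha\leq\beta<\delta$. Then $\F_{\beta+1}$ avoids $D$. Hence the union is $(\delta,s)$-good.

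From now on let $\alpha=\delta_0<\delta_1<\ldots$ be a sequence cofinal in $\delta$. By a {\em block} we mean a filter of the form
\begin{equation}\label{block}
\G=\big\{F\in\CO(X):\{i\in I:F\in\G_i\}\in u\big\},
\end{equation}
where
\begin{itemize}
\item $(V_i)_{i\in I}$ is a discrete family of clopen sets, and $u$ is an ultrafilter on $I$, possibly principal;
\item for each $i\in I$, $n_i$ is a positive integer, and $\G_i$ is a $(\delta_{n_i},s)$-good and $(\delta_{n_i-1},s)$-saturated filter containing $V_i$.
\end{itemize}
This filter has a base consisting of the clopen sets
\begin{equation}\label{base}
\bigcup_{i\in J}F_i,\quad\hbox{where }J\in u,\ F_i\in\G_i,\ F_i\subseteq V_i\hbox{ and }F_i\hbox{ is }\A_{\delta_{n_i}}(s)\hbox{-open}.
\end{equation}
In particular, every block is an $\A_\delta(s)$-filter.

For $n\geq1$ the filter $\F_{\delta_n}$ is a block, as witnessed by the one-element family $\{X\}$. So the union of our chain is a union of blocks. By Zorn's Lemma, it is contained in a filter $\F$ which is maximal among the filters that are unions of blocks. Clearly, $\F$ is an $\A_\delta(s)$-filter. It remains to prove that $\F$ avoids every $D\in\D(X)$ contained in $Z_\delta$.

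Suppose that this fails for $D$. Choose an ultrafilter $w$ on $D$ which contains $F\cap D$ for all $F\in\F$. By (A3) and (A1), there are an expansion $(W_d)_{d\in D}$ of $D$ and a function $g:D\to\w$ such that $W_d\in\A_{\delta_{g(d)}}(s)$. For $d\in D$ and $n\in\w$ put $s_d=s\cup\{W_d\}$, and let $\LL(d,n)$ be the filter generated by
$$\{A\in\A_{\delta_n}(s_d):d\in A\}.$$
This is an $\A_{\delta_n}(s_d)$-filter. It contains $W_d$, as well as each $\A_{\delta_n}(s)$-open set $F$ with $d\in F$. Say that $n$ is {\em admissible for $d$} if $n\leq g(d)$ and $\LL(d,n)$ is $(\delta_n,s_d)$-good.

\begin{claim}\label{adm}
Let $\G\subseteq\F$ be a block represented as in {\rm(\ref{block})}. Then the set
$$P=\bigcup_{i\in I}\{d\in D\cap V_i: n_i\hbox{ is admissible for }d\}$$
belongs to $w$.
\end{claim}

\begin{proof}
Fix $i\in I$. The set $(D\cap V_i)\setminus P$ is the union of the sets
\begin{align*}
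Q_i&=\{d\in D\cap V_i: g(d)<n_i\},\\
R_i&=\{d\in D\cap V_i:\LL(d,n_i)\hbox{ is not }(\delta_{n_i},s_d)\hbox{-good}\}.
\end{align*}
The family $(W_d)_{d\in Q_i}$ is an expansion of $Q_i$ by members of $\A_{\delta_{n_i-1}}(s)$. Since $\G_i$ is $(\delta_{n_i-1},s)$-saturated, it avoids $Q_i$.

For each $d\in R_i$ there is a set $E_d\in\D(X)$ which is contained in $Z_{\delta_{n_i}}$ and meets every member of $\LL(d,n_i)$. Since $W_d\in\LL(d,n_i)$, we may assume that $E_d\subseteq W_d$. The family $(W_d)_{d\in D}$ is countable and discrete, so the set $E=\bigcup_{d\in R_i}E_d$ belongs to $\D(X)$. Since $E\subseteq Z_{\delta_{n_i}}$ and $\G_i$ is $(\delta_{n_i},s)$-good, $\G_i$ avoids $E$.

Thus there is an $\A_{\delta_{n_i}}(s)$-open set $F_i\in\G_i$ such that $F_i\subseteq V_i\setminus(Q_i\cup E)$. If $F_i$ contained a point $d\in R_i$, then $F_i$ would belong to $\LL(d,n_i)$ and would meet $E_d$. Hence $F_i\cap D\subseteq P$.

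Having chosen $F_i$ for all $i\in I$, put $F=\bigcup_{i\in I}F_i$. Then $F\in\G\subseteq\F$ and $F\cap D\subseteq P$. Therefore $P\in w$.
\end{proof}

Let $D'$ be the set of all $d\in D$ for which some number is admissible. Since $\F$ contains a block, Claim~\ref{adm} shows that $D'\in w$. For $d\in D'$ let $m(d)\leq g(d)$ be the largest number admissible for $d$. By $(*)$, the filter $\LL(d,m(d))$ is contained in a filter $\HH_d$ which is $(\delta_{g(d)+1},s_d)$-good and $(\delta_{g(d)},s_d)$-saturated. By (A2), $\A_\beta(s_d)=\A_\beta(s)$ for $\beta\geq\delta_{g(d)}$. So $\HH_d$ is $(\delta_{g(d)+1},s)$-good and $(\delta_{g(d)},s)$-saturated. As $W_d\in\HH_d$, the filter
$$\HH=\big\{F\in\CO(X):\{d\in D':F\in\HH_d\}\in w\big\}$$
is a block.

\begin{claim}\label{incl}
$\F\subseteq\HH$.
\end{claim}

\begin{proof}
Let $\G\subseteq\F$ be a block represented as in (\ref{block}), and let $F=\bigcup_{i\in J}F_i$ be as in (\ref{base}). It suffices to show that $F\in\HH$. Let $P\subseteq D'$ be the set from Claim~\ref{adm}. Then $F\cap P\in w$. Take any $d\in F\cap P$ and find $i\in J$ with $d\in F_i\subseteq V_i$. The number $n_i$ is admissible for $d$, so $n_i\leq m(d)$. Consequently,
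$$F_i\in\LL(d,n_i)\subseteq\LL(d,m(d))\subseteq\HH_d.$$
Thus $F\in\HH_d$ for all $d\in F\cap P$, which gives $F\in\HH$.
\end{proof}

Claim~\ref{incl} and the maximality of $\F$ imply that $\F=\HH$. On the other hand, for $d\in D'$ the filter $\HH_d$ is $(\delta_{g(d)},s)$-saturated, so it avoids $\{d\}$. Choose $H_d\in\HH_d$ with $H_d\subseteq W_d\setminus\{d\}$. Then $\bigcup_{d\in D'}H_d$ is a member of $\HH$ disjoint from $D$. This contradicts the choice of $D$.
\end{proof}

\begin{theorem}\label{large}
Let $X$ be a zero-dimensional normal space which satisfies conditions {\rm(a)} and {\rm(b)} for some infinite cardinal $\theta$. Then $X$ has an $\w$-far point.
\end{theorem}

\begin{proof}
Since $Z_0=\emptyset$, the filter $\{X\}$ is $(0,\emptyset)$-good. Using Lemma~\ref{step} at successor stages and Lemma~\ref{limit} at limit stages, we extend it to a $(\mu,\emptyset)$-good filter. Since $Z_\mu=X$, this filter avoids every $D\in\D(X)$, and Lemma~\ref{basic} applies.
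\end{proof}

\section{Far points of small spaces}\label{4}

Proposition~\ref{regular} and Theorem~\ref{large} cover complementary cases.

\begin{theorem}\label{main}
Every non-compact crowded normal space $X$ of cardinality $<\aleph_\w$ has an $\w$-far point.
\end{theorem}

\begin{proof}
If $|X|\geq\mathfrak c$, then $\mathfrak c<\aleph_\w$ and Theorem~\ref{pi} applies. So assume that $|X|<\mathfrak c$. Then every continuous function $X\to[0,1]$ omits a value in $(0,1)$, and hence $X$ is zero-dimensional. Put $\theta=|X|$ and $Z=\{x\in X:\chi(x)\leq\theta\}$.

Suppose that $Z$ is not dense, and choose a nonempty clopen set $Y\subseteq X\setminus Z$. It is well known, and follows by induction on $k\in\w$, that the family of countable subsets of $\aleph_k$ has a cofinal subfamily of cardinality $\leq\aleph_k$. So $Y$ satisfies conditions (a) and (b) of Section~\ref{3}. By Theorem~\ref{large} and Lemma~\ref{basic}, $X$ has an $\w$-far point.

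Suppose that $Z$ is dense. As in the proof of Theorem~\ref{pi}, we may assume that $X$ is not countably compact and choose a discrete family $(H_n)_{n\geq1}$ of nonempty regular closed sets. Lemma~\ref{closing}, applied to the interior of $H_n$ and to $\kappa=\theta^+$, gives $\lambda(H_n)\leq\theta<\aleph_\w$. Hence all the cardinals $\lambda(H_n)$ are regular, and Proposition~\ref{regular} completes the proof.
\end{proof}

A countable crowded space is normal and, by the Baire category theorem, it is not compact. Thus Theorem~\ref{main} answers Question~\ref{q2}. Note that Theorem~\ref{vM} is not used in this case.

\begin{corollary}\label{countable}
Every countable crowded space has a far point.
\end{corollary}

A space is {\em nodec} if all its nowhere dense subsets are closed, and hence closed discrete. Submaximal spaces are nodec, and so is the countable maximal space of van Douwen~\cite{vD3}. Far points of nodec spaces are remote, so Corollary~\ref{countable} yields the following.

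\begin{corollary}
Every countable crowded nodec space has a remote point.
\end{corollary}

By Theorems~\ref{pi} and~\ref{main}, a normal counterexample to Question~\ref{q1} can exist only if $\mathfrak c>\aleph_\w$, and both its cardinality and its $\pi$-weight must be at least $\aleph_\w$. The following case is the first one which our results do not cover.

\begin{problem}
Is it provable in ZFC that every non-compact crowded Lindel\"of space of $\pi$-weight $\aleph_\w$ has a far point?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BS} B.~Balcar, P.~Simon, {\em On minimal $\pi$-character of points in extremally disconnected compact spaces}, Topology Appl. {\bf 41} (1991), 133--145.

\bibitem{CS} S.B.~Chae, J.H.~Smith, {\em Remote points and $G$-spaces}, Topology Appl. {\bf 11} (1980), 243--246.

\bibitem{vD1} E.K.~van Douwen, {\em Why certain \v{C}ech-Stone remainders are not homogeneous}, Colloq. Math. {\bf 41} (1979), 45--52.

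\bibitem{vD2} E.K.~van Douwen, {\em Remote points}, Dissertationes Math. {\bf 188} (1981).

\bibitem{vD3} E.K.~van Douwen, {\em Applications of maximal topologies}, Topology Appl. {\bf 51} (1993), 125--139.

\bibitem{vDvM} E.K.~van Douwen, J.~van Mill, {\em Spaces without remote points}, Pacific J. Math. {\bf 105} (1983), 69--75.

\bibitem{Dow1} A.~Dow, {\em Remote points in spaces with $\pi$-weight $\omega_1$}, Fund. Math. {\bf 124} (1984), 197--205.

\bibitem{Dow2} A.~Dow, {\em A separable space with no remote points}, Trans. Amer. Math. Soc. {\bf 312} (1989), 335--353.

\bibitem{DH} A.~Dow, R.~Hern\'andez-Guti\'errez, {\em Far points and discretely generated spaces}, arXiv:1509.01601.

\bibitem{DvM} A.~Dow, J.~van Mill, {\em $\omega$-far points in large spaces}, Topology Appl. {\bf 129} (2003), 79--87.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fro} Z.~Frol\'ik, {\em Sums of ultrafilters}, Bull. Amer. Math. Soc. {\bf 73} (1967), 87--91.

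\bibitem{Jec} T.~Jech, {\em Set Theory}, Springer, Berlin, 2003.

\bibitem{vM} J.~van Mill, {\em Weak $P$-points in \v{C}ech-Stone compactifications}, Trans. Amer. Math. Soc. {\bf 273} (1982), 657--678.

\end{thebibliography}

\end{document}
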